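\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ht}{\mathbb{H}}
\newcommand{\B}{\mathbf{B}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\title[A right inverse for the Bergman projection]{An Explicit Right Inverse
for the Bergman Projection on the Hartogs Triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chakrabarti and Zeytuncu showed that for $p\geq2$ the image of $L^p$ under the
Bergman projection of the Hartogs triangle is a weighted Bergman space. We give
a short elementary proof, based on the fact that a function $f$ in that space is
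the projection of $2\abs{z_1}^4f(\abs{z_1}^2z)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}
This note concerns the range of the Bergman projection $\B_\Ht$ of the
\emph{Hartogs triangle}
\[
\Ht=\{(z_1,z_2)\in\mathbb{C}^2:\abs{z_2}<\abs{z_1}<1\}.
\]
Given a positive continuous weight $\omega$ on a domain $G$, write
$L^p(G,\omega)$ for the $L^p$ space of the measure $\omega\,dV$, where $dV$ is
Lebesgue measure, and $A^p(G,\omega)$ for its subspace of holomorphic functions.
The weight is omitted when $\omega\equiv1$. Put $\delta_1(z)=\abs{z_1}$. Our aim
is a simple proof of the main theorem of Chakrabarti and Zeytuncu
\cite[Theorem~1.1]{CZ16}, which is the first assertion below.

\begin{theorem}\label{thm-main}
Let $2\leq p<\infty$. Then $\B_\Ht$ maps $L^p(\Ht)$ boundedly onto
$A^p(\Ht,\delta_1^{p-2})$. A bounded right inverse is given by
\begin{equation}\label{eq-R}
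Rf(z)=2\abs{z_1}^4f\big(\abs{z_1}^2z\big).
\end{equation}
\end{theorem}

Formula \eqref{eq-R} is our contribution. It reduces surjectivity to one
substitution in an integral and the identity
$2\int_0^1r^{4m+3}dr=\int_0^1r^{2m+1}dr$.

For completeness we also give short proofs of the two other results stated in
the introduction of \cite{CZ16}. Neither is used in proving
Theorem~\ref{thm-main}.

\begin{corollary}\label{cor}
(a) For $\frac43<p<4$, the projection $\B_\Ht$ defines a bounded operator from
$L^p(\Ht)$ to $A^p(\Ht)$. This operator is onto exactly when $p\geq2$.

(b) For $p\geq4$, the image of $L^p(\Ht)$ is not contained in $A^p(\Ht)$.
\end{corollary}

The arXiv version of \cite{CZ16} asserts surjectivity in (a) for $\frac43<p<2$
as well. An example from \cite[Section~1]{CEM19}, recalled in
Section~\ref{sec-cor}, shows that it fails there.

\begin{theorem}\label{thm-neg}
For $1<p\leq\frac43$, there is no positive continuous function $\lambda$ on
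$(0,1]$ for which $\B_\Ht$ extends to a bounded operator from $L^p(\Ht)$ to
$A^p(\Ht,\lambda\circ\delta_1)$. Moreover, for some $f\in L^p(\Ht)$ the integral
that would define $\B_\Ht f$ diverges at every point.
\end{theorem}

\subsection{The Bergman projection}
For a bounded domain $G$, the \emph{Bergman projection} $\B_G$ is the orthogonal
projection of $L^2(G)$ onto $A^2(G)$; see \cite{Kra01} for background. On the
unit disc $\D$ it is the integral operator with kernel
\[
k(w,\zeta)=\frac{1}{\pi(1-w\overline\zeta)^{2}}.
\]
Let $\D^*=\D\setminus\{0\}$ and $\Omega=\D^*\times\D$. By Parseval's formula,
the Laurent series of a function in $A^2(\Omega)$ has no negative powers. Thus
$A^2(\Omega)=A^2(\D^2)$, the monomials $w_1^mw_2^n$ with $m,n\geq0$ form an
orthogonal basis of this space, and $\B_\Omega$ has kernel
$k(w_1,\zeta_1)k(w_2,\zeta_2)$. The proof of Theorem~\ref{thm-main} assumes
nothing else about Bergman spaces.

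\subsection{The Hartogs triangle}
The domain $\Ht$ is biholomorphic to $\Omega$. It follows (see
Section~\ref{sec-change}) that the monomials $z_1^mz_2^n$ with $n\geq0$ and
$m+n\geq-1$ form an orthogonal basis of $A^2(\Ht)$, and that $\B_\Ht$ has kernel
\begin{equation}\label{eq-kernel}
K(z,\zeta)=\frac{k(z_1,\zeta_1)\,k(z_2/z_1,\zeta_2/\zeta_1)}
{z_1\overline{\zeta_1}}.
\end{equation}
Norm estimates for $\B_\Ht$ and related operators have been obtained by Schur's
test \cite{Che13,EM16}, by two-weight inequalities \cite{Che17}, and by dyadic
methods \cite{HW20}. The only earlier proof known to us of the surjectivity in
Theorem~\ref{thm-main} for all $p\geq2$ is the original one.

We follow \cite{CZ16} in passing to $\Omega$, in deducing boundedness from the
case of the disc, and in checking a right inverse on monomials. The difference
lies in the right inverse. In \cite{CZ16} it is $\abs{w_1}^2$ times the Taylor
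coefficient multiplier $\frac{m+2}{m+1}$, and most of the work goes into bounding
this multiplier. That step uses M.~Riesz's theorem on Fourier series, the norm
convergence of Taylor series in $A^p(\D^2)$, and summation by parts. We replace
the multiplier by twice the composition with $w_1\mapsto\abs{w_1}^2w_1$, and none
of these three tools is needed. The norm estimate for our right inverse does not
even use holomorphy. Radial power maps of this kind appear as the ``twisting
maps'' of Chakrabarti and Edholm \cite{CE24}, who use them to construct a
different projection onto $A^p$ and to describe dual spaces. We have not seen
\eqref{eq-R} in the literature.

Section~\ref{sec-neg} treats Theorem~\ref{thm-neg}. Sections~\ref{sec-prod}
and~\ref{sec-main}, which can be read on their own, contain the whole proof of
Theorem~\ref{thm-main}. Section~\ref{sec-cor} derives the corollary.

\section{Proof of Theorem~\ref{thm-neg}}\label{sec-neg}

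We test on truncations of a single function, as in \cite[Section~3]{Che17}; for
the divergence of the integral, compare \cite{BCEM22}. Integrating first in $z_2$
gives, for $\varphi\geq0$,
\begin{equation}\label{eq-radial}
\int_\Ht\varphi(\abs{z_1})\,dV=2\pi^2\int_0^1\varphi(r)\,r^3\,dr .
\end{equation}
Let
\[
f(z)=\frac{1}{z_1\abs{z_1}^2\log(e/\abs{z_1})}.
\]
Since $\int_0^1r^{-1}(\log(e/r))^{-4/3}dr<\infty$, we have
$f\in L^{4/3}(\Ht)\subset L^p(\Ht)$. For $0<\varepsilon<1$, let $f_\varepsilon$
equal $f$ where $\abs{z_1}>\varepsilon$ and $0$ elsewhere. This function is
bounded, and integration in the angular variables shows that it is orthogonal to
every basis monomial except $z_1^{-1}$. Hence, by \eqref{eq-radial},
\[
\B_\Ht f_\varepsilon
=\frac{\langle f_\varepsilon,z_1^{-1}\rangle}{\langle z_1^{-1},z_1^{-1}\rangle}
\cdot\frac1{z_1}
=\frac{2}{z_1}\int_\varepsilon^1\frac{dr}{r\log(e/r)}
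=\frac{2\log\log(e/\varepsilon)}{z_1}.
\]
For any $\lambda$, the norm of $z_1^{-1}$ in $L^p(\Ht,\lambda\circ\delta_1)$ lies
in $(0,\infty]$. So the norm of $\B_\Ht f_\varepsilon$ in that space does not
stay bounded as $\varepsilon\to0$, although
$\norm{f_\varepsilon}_{L^p(\Ht)}\leq\norm{f}_{L^p(\Ht)}$.

Finally, \eqref{eq-kernel} gives
$\abs{K(z,\zeta)}\geq(16\pi^2\abs{\zeta_1})^{-1}$, and \eqref{eq-radial} gives
$\int_\Ht\abs f\delta_1^{-1}dV=\infty$. Thus $K(z,\cdot)f$ is not integrable for
any $z\in\Ht$. \qed

\section{The Bergman projection on $\D^*\times\D$}\label{sec-prod}

On $\Omega=\D^*\times\D$, Theorem~\ref{thm-main} takes the following form.

\begin{proposition}\label{prop}
Let $2\leq p<\infty$. Then $\B_\Omega$ maps $L^p(\Omega,\delta_1^{2-p})$
boundedly onto $A^p(\Omega)$. A bounded right inverse is given by
\[
UF(w_1,w_2)=2\abs{w_1}^2F\big(\abs{w_1}^2w_1,\,w_2\big).
\]
\end{proposition}

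Boundedness rests on a classical fact about the disc \cite{ZJ64}, which
\cite{CZ16} quotes. To keep the note self-contained we recall its standard proof
by Schur's test (cf.\ \cite{FR75}).

\begin{lemma}\label{lem-disc}
The operator $\B_\D$ is bounded on $L^p(\D)$ for $1<p<\infty$.
\end{lemma}

\begin{proof}
Let $h(\zeta)=1-\abs\zeta^2$ and $\frac1p+\frac1q=1$. The mean of
$\abs{1-w\overline\zeta}^{-2}$ over the circle $\abs\zeta^2=t$ is
$(1-\abs w^2t)^{-1}$, and $1-\abs w^2t\geq\max(h(w),1-t)$. Putting $x=1-t$, we
get for $0<s<1$
\begin{equation}\label{eq-schur}
\int_\D\abs{k(w,\zeta)}h(\zeta)^{-s}\,dV(\zeta)
\leq\int_0^\infty\frac{x^{-s}\,dx}{\max(h(w),x)}
=\frac{h(w)^{-s}}{s(1-s)}.
\end{equation}
H\"older's inequality and \eqref{eq-schur} with $s=1/p$ give
\[
\abs{\B_\D g(w)}^p\leq(pq)^{p-1}h(w)^{-1/q}
\int_\D\abs{k(w,\zeta)}h(\zeta)^{1/q}\abs{g(\zeta)}^p\,dV(\zeta).
\]
Integrate in $w$, using the symmetry of $\abs k$ and \eqref{eq-schur} with
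$s=1/q$. The result is $\norm{\B_\D g}_{L^p(\D)}\leq pq\norm g_{L^p(\D)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
By Lemma~\ref{lem-disc} applied in each variable, $\B_\Omega$ is bounded on
$L^p(\Omega)$. Since $\delta_1^{2-p}\geq1$, it is bounded from
$L^p(\Omega,\delta_1^{2-p})$ to $A^p(\Omega)$.

The map $w_1\mapsto\abs{w_1}^2w_1$, that is,
$re^{i\theta}\mapsto r^3e^{i\theta}$, is a diffeomorphism of $\D^*$ with real
Jacobian $3\abs{w_1}^4$. As $\abs{w_1}^{p+2}\leq\abs{w_1}^4$, every measurable
$F$ satisfies
\begin{equation}\label{eq-U}
\int_\Omega\abs{UF}^p\delta_1^{2-p}\,dV
=2^p\int_\Omega\abs{F\big(\abs{w_1}^2w_1,w_2\big)}^p\abs{w_1}^{p+2}\,dV
\leq\frac{2^p}{3}\int_\Omega\abs F^p\,dV.
\end{equation}
So $U$ is bounded from $A^p(\Omega)$ to $L^p(\Omega,\delta_1^{2-p})$.

It remains to check that $\B_\Omega UF=F$. If $F=w_1^mw_2^n$ with $m,n\geq0$,
then $UF=2\abs{w_1}^{2m+2}F$. Integration in the angular variables shows that
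$UF$ is orthogonal to all the other monomials, and
\[
\frac{\langle UF,F\rangle}{\langle F,F\rangle}
=\frac{2\int_0^1r^{4m+3}\,dr}{\int_0^1r^{2m+1}\,dr}=1.
\]
Thus $\B_\Omega U$ fixes each element of an orthogonal basis of $A^2(\Omega)$. It
is continuous on $L^2(\Omega)$ by the case $p=2$ of \eqref{eq-U}. Therefore it is
the identity on $A^2(\Omega)$, which contains $A^p(\Omega)$.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}

\subsection{Change of variables}\label{sec-change}
The map $w\mapsto(w_1,w_1w_2)$ is a biholomorphism of $\Omega$ onto $\Ht$ with
real Jacobian $\abs{w_1}^2$. Hence
\[
Tf(w)=w_1f(w_1,w_1w_2)
\]
defines a bijection from functions on $\Ht$ to functions on $\Omega$ which
preserves holomorphy in both directions, and
\begin{equation}\label{eq-T}
\norm{Tf}_{L^p(\Omega,\delta_1^{2-p})}=\norm f_{L^p(\Ht)},
\qquad
\norm{Tf}_{L^p(\Omega)}=\norm f_{L^p(\Ht,\delta_1^{p-2})}.
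\end{equation}
In particular $T:L^2(\Ht)\to L^2(\Omega)$ is unitary and carries $A^2(\Ht)$ onto
$A^2(\Omega)$, so $\B_\Ht=T^{-1}\B_\Omega T$.

\subsection{Proof of Theorem~\ref{thm-main}}
By \eqref{eq-T} and Proposition~\ref{prop}, the operator
$\B_\Ht=T^{-1}\B_\Omega T$ maps $L^p(\Ht)$ boundedly onto
$A^p(\Ht,\delta_1^{p-2})$, with bounded right inverse $T^{-1}UT$. This right
inverse is $R$, because
\[
UTf(w)=2\abs{w_1}^4w_1\,f\big(\abs{w_1}^2w_1,\abs{w_1}^2w_1w_2\big)=TRf(w).
\]
The proof is complete. \qed

\section{Proof of Corollary~\ref{cor}}\label{sec-cor}

\subsection{Removing the weight}
The boundedness in (a), and part (b), are deduced as in \cite{CZ16}. Let
$2\leq p<4$ and $F\in A^p(\Omega)\subset A^2(\D^2)$. On $\abs{w_1}\geq\frac12$
the weight $\abs{w_1}^{2-p}$ is bounded. On $\abs{w_1}<\frac12$ it is integrable,
and there the sub-mean value inequality gives
\[
\abs{F(w_1,w_2)}^p\leq\frac4\pi\int_\D\abs{F(\zeta,w_2)}^p\,dV(\zeta).
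\]
Consequently
\[
\norm F_{L^p(\Omega)}\leq\norm F_{L^p(\Omega,\delta_1^{2-p})}
\leq C_p\norm F_{L^p(\Omega)}.
\]
By \eqref{eq-T}, it follows that $A^p(\Ht,\delta_1^{p-2})=A^p(\Ht)$, with
equivalent norms.

\subsection{Proof of Corollary~\ref{cor}}
For $2\leq p<4$, part (a) is now Theorem~\ref{thm-main}. Let $\frac43<p<2$, and
let $q\in(2,4)$ be the conjugate exponent. For $f\in L^2(\Ht)$ and
$g\in L^q(\Ht)$,
\[
\abs{\langle\B_\Ht f,g\rangle}=\abs{\langle f,\B_\Ht g\rangle}
\leq C\norm f_{L^p(\Ht)}\norm g_{L^q(\Ht)}.
\]
By density, $\B_\Ht$ extends to a bounded idempotent operator on $L^p(\Ht)$ with
values in the closed subspace $A^p(\Ht)$. To see that it is not onto, take
$z_1^{-2}$, as in \cite{CEM19}. By \eqref{eq-radial} this function lies in
$A^p(\Ht)$. Its truncations to $\abs{z_1}>\varepsilon$ converge to it in
$L^p(\Ht)$ and are orthogonal to every basis monomial of $A^2(\Ht)$. So
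$z_1^{-2}$ is a nonzero element of the kernel of an idempotent, and cannot lie in
its range.

For (b), let $p\geq4$. By \eqref{eq-radial}, the function $z_1^{-1}$ belongs to
$A^p(\Ht,\delta_1^{p-2})$ but not to $L^p(\Ht)$. By Theorem~\ref{thm-main} it is
the projection of the bounded function $R(z_1^{-1})=2\overline{z_1}$. \qed

\end{document}
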